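# Prophet Inequalities with Cancellation Costs: Concave Fees, Many Units, and Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the buyback model, a seller may revoke an accepted offer by paying a fee. Ekbatani, Niazadeh, Nuti and Vondrák found the optimal prophet inequality $\alpha(f)$ when there is one unit and the fee is $f$ times the revoked value. We extend their theorem to every concave fee and any number of units. For one unit, we determine the optimal guarantee for each law of the maximum, and we attain it with a deterministic policy that knows only that law. For affine fees we characterize the optimal ratio, in closed form over a large range, which settles a conjecture of those authors. For general matroids, we show that the optimal ratio is $1-f\ln(1/f)+O(f)$ as $f\to0$ and $\frac12+\Theta(1/f)$ as $f\to\infty$, as it is for one unit.

## 1 Introduction

A prophet inequality compares a seller who sees random offers one at a time with a prophet who sees them all at once. If acceptances are final, the seller can guarantee half of the prophet's reward, both for one unit [KS78, SC84] and under a matroid constraint [KW12]. If acceptances can be revoked for free, the seller loses nothing.

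Ekbatani, Niazadeh, Nuti and Vondrák [ENNV24] solved the intermediate problem with one unit and the proportional fee $fv$. They expressed the optimal ratio as $\alpha(f)=1/(2-y_f(1))$, where $y_f$ solves a differential equation. Their order-agnostic policy is randomized, knows every distribution, and observes the identity of each arrival. They conjectured that the analysis extends to affine fees, and they asked about multiple units and matroids.

**Problem statement & model:** Independent nonnegative values $X_1,\dots,X_n$ arrive in a fixed order. A policy may accept the current item, and it may cancel a held item of value $v$ by paying $C(v)$. The held set must always be feasible: it has at most $m$ items or, in Section 4, is independent in a matroid. The net reward is the value held at the end minus all fees. We write $\mathrm{OPT}$ for the expected value of the best feasible set.

A fee $C\ge0$ is *admissible* if $C(v)$ is nondecreasing and $C(v)/v$ is nonincreasing. This covers every nondecreasing concave fee, including proportional, affine, constant and capped fees. Let $\alpha_C$ be the infimum of the optimal online reward over one-unit instances with $\mathrm{OPT}=1$. Throughout, $c=f/(1+f)$.

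We take all distributions to be finitely supported. For proportional fees this does not change any ratio: as in [ENNV24], one can simulate a rounded-down value $v'\le v$ by accepting $v$ with probability $v'/v$.

We study three questions.

> *(i) What can be guaranteed for general fees and several units, and how little information is needed?*
>
> *(ii) What is the optimal ratio for affine fees?*
>
> *(iii) How much do cancellations help under a matroid constraint?*

**Our main contributions:**

**(i) All admissible fees and any number of units.** We associate with each law $F$ a number $\Gamma_C(F)$, computed in one backward pass over its support.

> **[Main Result I]** Let $C$ be admissible.
>
> - With one unit, a deterministic policy that knows only the law $F$ of $\max_iX_i$ earns at least $\Gamma_C(F)$. For every $F$, there is an instance with this law on which no policy earns more.
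> - With $m$ units, an order-agnostic policy earns at least $m\,\Gamma_C(F)$, where $F$ is the law of a uniformly random one of the $m$ largest values.

In particular, the ratio $\alpha(f)$ is achievable for every $m$. For $m=1$ it needs no randomization, no identities and no individual distributions. This strengthens both main results of [ENNV24].

**(ii) The optimal ratio for affine fees.** Write $\alpha(f,\kappa)$ for $\alpha_C$ when $C(v)=fv+\kappa$.

> **[Main Result II]** For all $f\ge0$ and $\kappa>0$, the ratio $\alpha(f,\kappa)$ is the value of an explicit linear program with two constraints (Theorem 6). If $f\ge1$ or $\kappa\ge1$, then
> $$\alpha(f,\kappa)=\frac1{1+k},\qquad k=\frac{\sqrt{(1+f)^2+4\kappa(\kappa+f)}-(1+f)}{2\kappa}.$$

For example, a flat fee equal to $\mathrm{OPT}$ gives the ratio $(\sqrt5-1)/2$.

**(iii) General matroids.** Let $\alpha_{\rm mat}(f)$ be the optimal ratio over all matroids under the fee $fv$.

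> **[Main Result III]** For every $f>0$,
> $$\max\Big\{1-f\ln\big(1+\tfrac1f\big),\ \frac12+\frac1{640(1+f)}\Big\}\le\alpha_{\rm mat}(f)\le\alpha(f).$$
> Both ratios are $1-f\ln(1/f)+O(f)$ as $f\to0$, and $\frac12+\Theta(1/f)$ as $f\to\infty$.

To our knowledge, the best previous matroid guarantees were $\frac12$ [KW12] and the prior-free bound $1-\Theta(\sqrt f)$ [AK09]. The leading constant as $f\to0$ was open even for one unit. We do not determine whether $\alpha_{\rm mat}(f)=\alpha(f)$.

**Overview of our techniques:**

*Indices.* We give each value $v$ an interval from an index $w(v)$ up to $v+C(v)$. Accepting an item raises the held level across this interval. The index is chosen so that the part of the interval that survives pays the fee in expectation. With $m$ units, we fill the intervals from below, which makes the low and high parts of the instance independent.

*Orbits.* For affine fees, we iterate the map from the bottom of an interval to its top. The orbits decompose an arbitrary instance into finite instances on which the seller is always indifferent.

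*Filters and reserved capacity.* For matroids with small $f$, we optimize a filter in front of the greedy algorithm and integrate its optimality conditions over the fee. For large $f$, either rare high values matter little, and we beat $\frac12$ without cancelling, or we select them in a way that seldom displaces other items.

### 1.1 Further Related Work

**Buyback.** The model comes from [BHK09, CFMP09]. The optimal prior-free ratios are the same for matroids as for one unit [BHK09, AK09]. From [ENNV24] we borrow the splitting of a variable into independent Bernoulli variables, the sampling of fictitious lower values, and the instances with indifference. Their one-unit threshold policy already loses at most $f\ln(1/f)+O(f)$.

**Prophet inequalities and indices.** Our index resembles Weitzman's reservation value [Wei79], and our amortization is in the spirit of [KWW16]. Without cancellations, guarantees in terms of the law of the maximum appear in [CFJ+26]. The two-point lottery in Lemma 13 is the balayage of Hill and Kertz [HK81].

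**Matroids.** Our filter is related to the sparsifiers of [DKP23]. Lemma 13 adapts the weighted principal partitions of [KP26, MNV26]. Lemma 14 uses a subsample of a greedy basis, following the half-sample of [ABH+26], and generates it online as in stationary contention resolution [ANN26].

## 2 Characterizing the Optimal Guarantee

We first solve a sorted instance exactly. We then show that its solution gives the same guarantee on all other instances.

### 2.1 Indices and the sorted instance

Put $b(v)=v+C(v)$. Charging each fee at acceptance, and refunding it if the item is kept, gives
$$\text{net reward}=\sum_{i\text{ held at the end}}b(X_i)-\sum_{i\text{ accepted}}C(X_i).\tag{1}$$

**Definition (Safe index).** A nondecreasing function $w$ with $0\le w(v)\le v$ is *safe* for a random variable $Y$ if $G(z)=\Pr[w(Y)\le z]$ satisfies
$$\int_{w(v)}^{b(v)}G(z)\,dz\ge C(v)\qquad\text{whenever }w(v)>0.\tag{2}$$

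**Lemma 1.** Let $G\ge0$ be nondecreasing, $0<v\le v'$ and $0\le w\le b(v)$. If $\int_w^{b(v)}G\ge C(v)$, then $\int_w^{b(v')}G\ge C(v')$.

*Proof.* Write $b=b(v)$ and $b'=b(v')\ge b$. The hypothesis gives $G(b)\ge C(v)/b$. Hence
$$\int_w^{b'}G\ge C(v)+(b'-b)\frac{C(v)}b=b'\,\frac{C(v)}b\ge C(v'),$$
because $C(v)/b(v)$ is nonincreasing. ∎

**Lemma 2.** Consider one unit and items $1,\dots,d$ arriving in this order. Item $j$ is active independently with probability $q_j$, and then has value $b_j-C_j\ge0$ and fee $C_j\ge0$. Inactive items have value $0$.

Given $w_j\in[0,b_j]$, let $W_j$ be the largest $w_i$ over active $i>j$, or $0$ if there is none. Let $G_j$ be its distribution function. Suppose that for every $j$,
$$\int_{w_j}^{b_j}G_j\le C_j,\quad\text{with equality if }w_j>0.\tag{3}$$
Then the optimal online reward is $\mathbb E W_0$.

*Proof.* Accepting an inactive item is never useful. In the accounting (1), let $\Phi_j(h)$ be the optimal continuation value after item $j$ when the held item has $b$-value $h$. Take $h=0$ if nothing is held. We show by backward induction that $\Phi_j(h)=\mathbb E\max(h,W_j)$. This is clear for $j=d$.

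Since $\Phi_j$ is nondecreasing, cancelling without a replacement does not help. Therefore
$$\Phi_{j-1}(h)=(1-q_j)\Phi_j(h)+q_j\max\{\Phi_j(h),\ \Phi_j(b_j)-C_j\}.$$
The right derivative of $\Phi_j$ is $G_j$. By (3), the maximum equals $\Phi_j(\max(h,w_j))$, which completes the induction. ∎

Let $Y\sim F$ have support $v_1<\dots<v_d$. The *sorted instance* of $F$ presents these values in increasing order, with $q_j=\Pr[Y=v_j]/\Pr[Y\le v_j]$. Its maximum has law $F$. Define $\Gamma_C(F)$ to be its optimal online reward.

**Proposition 3.** There is a safe index $w$ for $Y$ with $\mathbb E\,w(Y)=\Gamma_C(F)$. It also satisfies $\int_{w(v_j)}^{b(v_j)}G\le C(v_j)$ for all $j$.

*Proof.* Let $b_j=b(v_j)$ and $C_j=C(v_j)$. For $j=d,\dots,1$, let $w_j$ be the largest $w\in[0,b_j]$ with $\int_w^{b_j}G_j\ge C_j$, or $0$ if there is none. Then (3) holds, and $w_j\le v_j$ because $G_j\le1$.

Suppose $w_j>0$ and $j<d$. Since $G_{j+1}\ge G_j$, Lemma 1 gives $\int_{w_j}^{b_{j+1}}G_{j+1}\ge C_{j+1}$. Thus $w_1\le\dots\le w_d$.

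Set $w=w_j$ on $[v_j,v_{j+1})$, with $v_{d+1}=\infty$, and set $w=0$ below $v_1$. By monotonicity, $W_0$ has the law of $w(Y)$. So Lemma 2 gives $\mathbb E\,w(Y)=\Gamma_C(F)$.

Moreover $G=G_0\le G_j$, with equality on $[w_j,\infty)$. This gives the last assertion, and it gives (2) on the support of $Y$. Lemma 1 extends (2) to all other values. ∎

### 2.2 A deterministic policy for one unit

> **Algorithm 1.** Start with $h=0$. When a value $v$ with $w(v)>h$ arrives, accept it, cancel any held item, and set $h=b(v)$.

**Theorem 4.** If $w$ is safe for $Y=\max_iX_i$, then Algorithm 1 earns at least $\mathbb E\,w(Y)$. This holds even if each arrival is chosen adaptively from the past observations.

*Proof.* Let $W=w(Y)=\max_iw(X_i)$. At all times $h$ is at least every index seen so far. The intervals $J_i=[w(X_i),b(X_i))$ of the accepted items are disjoint and lie below the final $h$. Consequently
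$$h_{\rm final}\ge W+\sum_{i\text{ accepted}}\int_{J_i}\mathbf 1[W\le z]\,dz.$$

Condition on a history that ends with the acceptance of $i$, and let $z\in J_i$. Every index seen so far is at most $z$. So the conditional probability that $W\le z$ is
$$\prod_{j\text{ unseen}}\Pr[w(X_j)\le z]\ge G(z).$$
By (2), the $i$-th integral has conditional expectation at least $C(X_i)$. Now apply (1). ∎

With the index of Proposition 3, Algorithm 1 earns at least $\Gamma_C(F)$. The sorted instance shows that no policy can guarantee more.

**Remark.** The proof of Theorem 4 does not use finite supports. For an integrable $Y$, round $Y$ down to finer and finer finite grids. The resulting indices are safe for $Y$. By Helly's selection theorem, a subsequence converges pointwise. The left side of (2) equals $\mathbb E[\max(b(v),w(Y))-\max(w(v),w(Y))]$, so the limit is safe by dominated convergence. Thus, for proportional fees, Algorithm 1 is $\alpha(f)$-competitive for all integrable distributions, with no rounding loss.

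### 2.3 Any number of units

Let $Y$ be a uniformly random one of the $m$ largest values, padding with zeros if $n<m$. Then $\mathbb EY=\mathrm{OPT}/m$. Let $w$ be safe for $Y$. Put $W^z=\{i:w(X_i)>z\}$ and $N^z=|W^z|$. Since $w$ is nondecreasing,
$$m\,G(z)=\mathbb E(m-N^z)^+.\tag{4}$$

Represent each $X_i$ by independent coins, one for each value $v$ in its support. The coin for $v$ is *on* with probability $\Pr[X_i=v]/\Pr[X_i\le v]$, and $X_i$ is the largest value whose coin is on. After seeing $X_i$, a policy can sample the coins of the lower values.

For $z\ge0$, let $X_i^z$ be the largest $v$ whose coin is on and which satisfies $0<w(v)\le z$, if there is one.

> **Algorithm 2.** Maintain a set $I^z$ for each level $z\ge0$, initially empty. Call $z$ *open* if $|I^z|<m$. When $i$ arrives, sample its coins and do the following, testing openness before any update.
>
> 1. Accept $i$ if $w(X_i)>0$ and every level in $[w(X_i),b(X_i))$ is open. If this exceeds the capacity, cancel the smallest item.
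> 2. Add $i$ to $I^z$ for every $z$ such that $v=X_i^z$ exists, $z<b(v)$, and every level in $[w(v),z]$ is open.

The sets $I^z$ vary with $z$ only at the finitely many points $w(v)$ and $b(v)$. So the algorithm takes polynomially many arithmetic operations. It does not use the order of future arrivals.

**Theorem 5.** For every fixed arrival order, Algorithm 2 earns at least $m\,\mathbb E\,w(Y)$.

*Proof.* Let $S^z$ be the set of items ever accepted that have $b(X_i)>z$. We claim that at all times, counting only items that have arrived,
$$|S^z|\ge\min\{m,\ |I^z\cup W^z|\}.\tag{5}$$

We use induction on arrivals. Suppose that $i$ joins $I^z\cup W^z$. Then $w(X_i)>0$ and $b(X_i)>z$. If $i$ is accepted, it also joins $S^z$.

If $i$ is rejected, some level $z'\ge w(X_i)$ was not open, and we must have $z'>z$. This is immediate if $i\in W^z$. Otherwise $X_i^z=X_i$, and step 2 found all of $[w(X_i),z]$ open. By induction, $|S^z|\ge|S^{z'}|\ge m$. This proves (5).

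Now consider the final sets. Both $|I^z\setminus W^z|$ and $(m-N^z)^+$ lie in $[0,m]$, so their minimum is at least their product divided by $m$. Hence (5) gives
$$\min(m,|S^z|)\ge\min(m,N^z)+\tfrac1m\,|I^z\setminus W^z|\,(m-N^z)^+.$$

By induction on arrivals, $I^z$ depends only on coins with $w(v)\le z$. The set $W^z$ depends only on the other coins, and it contains each item independently. Given $I^z$, both factors of the last product are decreasing functions of $W^z$. Such functions are nonnegatively correlated under a product measure [Har60]. With (4), we obtain
$$\mathbb E\min(m,|S^z|)\ge m(1-G(z))+G(z)\,\mathbb E|I^z\setminus W^z|.$$

Integrate over $z$. The left side becomes the expected total $b$-value held at the end, and the first term on the right becomes $m\,\mathbb E\,w(Y)$. An accepted item $i$ lies in $I^z\setminus W^z$ for all $z\in[w(X_i),b(X_i))$. By (2), the last term therefore integrates to at least $\mathbb E\sum_{i\text{ accepted}}C(X_i)$. Equation (1) finishes the proof. ∎

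This proves Main Result I. If $\mathrm{OPT}=m$, then $\mathbb EY=1$, and Algorithm 2 earns at least $\alpha_C\,\mathrm{OPT}$. For proportional fees no normalization is needed. Running the algorithm on each part then shows that $\alpha(f)$ is exactly the optimal ratio for the class of partition matroids.

## 3 Worst-Case Instances for Affine Fees

In this section $C(v)=fv+\kappa$. A *chain* is a sequence $0=k_0\le k_1\le\dots\le k_\ell=1$ with $\ell\ge2$ and $k_2>c$. Define $a_1=1$ and $a_{i+1}=k_ia_i/(k_{i+1}-c)$, and put
$$A=\sum_{i=1}^\ell(1-k_i)a_i,\qquad P=\sum_{i=1}^\ell(1-k_i)a_i\,(1+k_i-k_{i-1}),\qquad D=(1+f)(k_1-c).$$
These will be the online reward, the prophet's reward and the flat part of the fee in an associated instance.

**Theorem 6.** For $f\ge0$ and $\kappa>0$,
$$\alpha(f,\kappa)=\inf\Big\{\sum\mu A\ :\ \sum\mu P\ge1,\ \ \sum\mu D=\kappa\Big\},\tag{6}$$
where $\mu$ ranges over finitely supported nonnegative weights on chains.

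There are only two constraints, so weights supported on two chains suffice. We prove the two inequalities in turn.

### 3.1 From chains to instances

Given a chain, put $b_i=a_1+\dots+a_i$, $C_i=k_ia_i$ and $x_i=b_i-C_i$. The recurrence says that $C_{i+1}-C_i=ca_{i+1}$. It follows that $x_{i+1}-x_i=(1-c)a_{i+1}$ and $C_i=fx_i+D$. Summation by parts gives
$$\sum_i(k_i-k_{i-1})b_{i-1}=A,\qquad \sum_i(k_i-k_{i-1})x_i=1-k_1+(1-c)\sum_{i<\ell}(1-k_i)a_{i+1}=P.\tag{7}$$
The last equality uses $(1-c)a_{i+1}=k_ia_i+(1-k_{i+1})a_{i+1}$. When $k_1=c$, these are the instances with indifference of [ENNV24].

**Lemma 7.** If $\mu$ is feasible in (6) and $\kappa\ge0$, then $\alpha(f,\kappa)\le\sum\mu A$.

*Proof.* Let $0=t_0<\dots<t_d=1$ contain all entries of the chains used by $\mu$. Make item $j$ active with probability $1-t_{j-1}/t_j$. Then the probability that no item after $j$ is active is $t_j$.

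Fix one chain. Give item $j$ value $x_i$ and fee $C_i$ when $k_{i-1}<t_j\le k_i$, and set $w_j=b_{i-1}$. Then $G_j=k_i$ on $[b_{i-1},b_i)$, so (3) holds with equality. By Lemma 2 and (7), every policy earns at most $A$.

Now give each item the $\mu$-weighted sum of its values. Because $\sum\mu D=\kappa$, its fee under $C$ is the $\mu$-weighted sum of its fees. The reward of a fixed policy is linear in the values and fees, so it is at most $\sum\mu A$.

The values are nondecreasing in $j$, so the prophet earns $\sum\mu P\ge1$. Scale down all activation probabilities until the prophet earns exactly $1$. This cannot help an online policy. ∎

### 3.2 From instances to chains: Proof of Theorem 6

Let $\mathbb EY=1$. Take $w$ and $G$ from Proposition 3, and put $W=w(Y)$. By Theorem 4, it suffices to find a feasible $\mu$ with $\sum\mu A=\mathbb EW$.

Let $\kappa'=(1-c)\kappa>0$. A value $v$ with $b=b(v)$ satisfies $v=(1-c)b-\kappa'$ and $C(v)=cb+\kappa'$. Define
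$$\Psi(z)=\int_0^zG,\qquad \chi(b)=\Psi(b)-cb-\kappa'.$$
The function $\chi$ is convex, piecewise linear, negative at $0$ and unbounded above. So for each $z\ge0$ there is a unique $\sigma(z)$ with $\chi(\sigma(z))=\Psi(z)$. At that point the right slope $G(\sigma(z))-c$ is positive.

The map $\sigma$ is continuous, nondecreasing and piecewise linear, with right derivative
$$\sigma'(z)=\frac{G(z)}{G(\sigma(z))-c}.$$
Also $\sigma(z)\ge z+\kappa'$, since $\Psi(\sigma(z))-\Psi(z)\ge\kappa'$ and $G\le1$.

Let $z_i=\sigma^i(0)$, and fix $\ell\ge2$ with $G(z_{\ell-1})=1$. For $s\in[0,z_1]$, the numbers $k_i(s)=G(\sigma^{i-1}(s))$ form a chain. Its coefficient $a_i(s)$ is the right derivative of $\sigma^{i-1}$, which maps $[0,z_1]$ onto $[z_{i-1},z_i]$.

Only finitely many chains occur. Give each a weight $\mu$ equal to the measure of the set of $s$ that produce it. Changing variables, and using (7) for $P$, we get
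$$\sum\mu A=\int_0^\infty(1-G)=\mathbb EW,\qquad \sum\mu D=(1+f)\big(\Psi(z_1)-cz_1\big)=\kappa,$$
$$\sum\mu P=z_1-\Psi(z_1)+(1-c)\int_0^\infty(1-G)\,\sigma'=(1-c)\,\mathbb E\,\sigma(W)-\kappa'.$$

The last assertion of Proposition 3 says that $\chi(b(Y))\le\Psi(W)$. Hence $b(Y)\le\sigma(W)$, and so $\sum\mu P\ge\mathbb EY=1$. ∎

### 3.3 A closed form

**Theorem 8.** Let $\kappa>0$, and let $k\in(c,1)$ solve $\kappa(1-k^2)=(1+f)(k-c)$. If $k^2+k+f(1-k)^2\ge1$, then $\alpha(f,\kappa)=1/(1+k)$. The condition holds whenever $f\ge1$ or $\kappa\ge1$.

*Proof.* Put $g=k^2+f(1-k)^2=c+(k-c)^2/(1-c)$. The condition reads $1-g\le k$. For any chain, we show by backward induction that
$$S_i:=\sum_{j>i}a_j(1-k_j)(k_j-k_{j-1}-g)\le a_i\big((1-g-k_i)^+\big)^2\qquad(1\le i\le\ell).$$
This is clear for $i=\ell$. For the step from $i\ge2$ to $i-1$, let
$$u=1-g-k_i,\qquad \delta=k_i-k_{i-1},\qquad B=(u^+)^2+(u+g)(\delta-g).$$
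Then $S_{i-1}\le a_iB$, and we may assume $B>0$. There are two cases.

- If $u\le0$, then $\delta>g\ge c$ and $u+\delta>0$. The AM–GM inequality gives $B\le(u+\delta)^2/4$.
- If $u>0$, then $u<1-g-c\le k-c$. Hence $\frac{u^2}{u+g}\le\frac{(1-g-c)^2}{1-c}\le g-c$. So $B\le(u+g)(\delta-c)$, and again $\delta>c$. Also $(u+\delta)^2-B=u(\delta+g)+\delta^2-g\delta+g^2\ge0$.

In both cases $\delta>c$ gives $a_i\le a_{i-1}$, and $B\le((1-g-k_{i-1})^+)^2$. This completes the induction.

In particular $S_1\le(k-k_1)^2$. So every chain satisfies
$$P-(1+g)A\le(1-k_1)(k_1-g)+(k-k_1)^2=(1-k)^2D.$$
Therefore every feasible $\mu$ has $(1+g)\sum\mu A\ge1-(1-k)^2\kappa$. The chain $(k_1,k_2)=(k,1)$ with weight $1/(1-k^2)$ is feasible and attains equality. Its objective value is $1/(1+k)$.

It remains to check the condition. If $f\ge1$, then $k\ge\frac12$ and $k^2+k+(1-k)^2-1=k(2k-1)\ge0$. If $\kappa\ge1$, then $1-k^2\le k-f(1-k)\le k$. ∎

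This proves Main Result II.

### 3.4 A hard instance for small proportional fees

**Proposition 9.** As $f\to0$, $\alpha(f)\le1-f\ln(1/f)+O(f)$.

*Proof.* First let $f=1/(\ell^2-1)$, so that $c=1/\ell^2$. Take $k_i=i^2/\ell^2$. Then $D=0$ and $a_i=2/(i(i+1))$. Hence $A=2-O(1/\ell)$ and
$$P-A=\frac1{\ell^2}\sum_{i=1}^\ell\Big(1-\frac{i^2}{\ell^2}\Big)\frac{2(2i-1)}{i(i+1)}=\frac{4\ln\ell+O(1)}{\ell^2}.$$
Lemma 7 gives $\alpha(f)\le A/P=1-(2\ln\ell+O(1))/\ell^2$. For other $f$, take $\ell=\lceil\sqrt{1+1/f}\,\rceil$ and use that $\alpha$ is nonincreasing. ∎

## 4 Algorithms for General Matroids

Now let $C(v)=fv$, and let $M$ be a matroid with rank function $r$ and independence polytope $\mathcal P(M)$. Write $r(S\mid T)=r(S\cup T)-r(T)$. The maximum weight of an independent set under weights $y\ge0$ is
$$\operatorname{opt}(y)=\int_0^\infty r(\{e:y_e>z\})\,dz.$$
We make no running-time claims in this section.

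### 4.1 The small buyback regime

A *filter* $\phi$ is a set of pairs $(e,v)$ with $v$ in the support of $X_e$. Element $e$ *passes* if $(e,X_e)\in\phi$. Let $X^\phi_e=X_e$ if $e$ passes, and $X^\phi_e=0$ otherwise. Put
$$V(\phi)=\mathbb E\operatorname{opt}(X^\phi),\qquad \Sigma(\phi)=\mathbb E\sum_eX^\phi_e,\qquad J(t)=\max_\phi\big(V(\phi)-t\,\Sigma(\phi)\big).$$
Let $\phi_t$ be an inclusion-minimal maximizer.

> **Algorithm 3.** Accept every element that passes $\phi_c$. Whenever this creates a circuit, cancel its lightest element.

**Lemma 10.** For $t\in(0,1)$, the filter $\phi_t$ is given by one threshold per element, and $V(\phi_t)\ge(1-t)\,\mathrm{OPT}$.

*Proof.* Write $\phi=\phi_t$. Let
$$\Delta_e(v)=\operatorname{opt}(X^\phi_{-e},v)-\operatorname{opt}(X^\phi_{-e},0),\qquad g_e(v)=\mathbb E\,\Delta_e(v).$$
Including the pair $(e,v)$ changes the objective by $\Pr[X_e=v]\,(g_e(v)-tv)$. So $(e,v)\in\phi$ exactly when $g_e(v)>tv$. Since $g_e$ is convex and $g_e(0)=0$, this is a threshold rule.

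Define $X'_e=X_e$ if $e$ fails the filter. If $e$ passes, let $X'_e$ be a fresh draw of $X_e$ conditioned on failing, or $0$ if $e$ never fails. Then $X'$ is independent of $X^\phi$, and $X=\max(X^\phi,X')$ coordinatewise.

Let $B$ be a greedy basis for $X'$. For each $z$, the elements of $B$ with $X'_e>z$ span $\{e:X'_e>z\}$. Applying submodularity at each level gives
$$\operatorname{opt}(X)-\operatorname{opt}(X^\phi)\le\sum_{e\in B}\Delta_e(X'_e).$$
By independence, the expectation of the right side is
$$\mathbb E\sum_{e\in B}g_e(X'_e)\le t\,\mathbb E\operatorname{opt}(X')\le t\,\mathrm{OPT}.\qquad∎$$

**Theorem 11.** Algorithm 3 earns at least $\big(1-f\ln(1+1/f)\big)\mathrm{OPT}$. This holds even if the order is chosen by an adversary who sees all the values.

*Proof.* In every order, the algorithm ends with a maximum-weight independent set of passing elements. So it earns at least $(1+f)V(\phi_c)-f\,\Sigma(\phi_c)=f\,J(c)/c$.

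The function $J(t)/t$ is the maximum of finitely many functions $V(\phi)/t-\Sigma(\phi)$. It is continuous, and its derivative is $-V(\phi_t)/t^2$ at all but finitely many points. Since $J(1)\ge0$, Lemma 10 gives
$$\frac{J(c)}c\ge\mathrm{OPT}\int_c^1\frac{1-t}{t^2}\,dt=\Big(\frac1f-\ln\big(1+\tfrac1f\big)\Big)\mathrm{OPT}.\qquad∎$$

### 4.2 Beating one half for every fee

We pass to the ex-ante relaxation. Let $x_e$ be the probability that the prophet selects $e$, so that $x\in\mathcal P(M)$. Call $e$ *active* if $X_e$ lies in its top $x_e$-quantile, breaking ties at random. Let $v_e$ be the mean of $X_e$ given that $e$ is active. Then $L:=\sum_ex_ev_e\ge\mathrm{OPT}$.

Our policies look only at which elements are active. By linearity, we may therefore assume that an active $e$ has value $v_e$. Delete the elements with $x_ev_e=0$. For a set $H$, write $L_H=\sum_{e\in H}x_ev_e$.

**Theorem 12.** For every fixed order, some policy earns at least $\big(\frac12+\frac1{640(1+f)}\big)L$.

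We use two known facts.

- **(F1)** [LS18] Suppose elements are active independently with probabilities $x\in\mathcal P(M)$. Then some policy without cancellations earns at least $\frac12\sum_ex_ev_e$.
- **(F2)** [CCPV07] Let $g$ be monotone and submodular with $g(\emptyset)=0$. Let $B$ be a random set with marginals $y/\eta$. If $R$ contains each $e$ independently with probability at least $1-\exp(-y_e)$, then $\mathbb E\,g(R)\ge(1-\exp(-\eta))\,\mathbb E\,g(B)$.

To see (F2), let each $e$ join a set $R_s$ at rate $y_e/\eta$. Then $\frac d{ds}\mathbb E\,g(R_s)\ge\mathbb E\,g(B)-\mathbb E\,g(R_s)$, and we integrate up to $s=\eta$.

Fix $K=40(1+f)$.

**Lemma 13.** There is a set $H$ with $x|_H\in\frac1{K-1}\mathcal P(M)$, and a policy without cancellations that earns at least
$$\frac{L-L_H/K}{2-1/(2K)}.$$

*Proof.* Let $\Lambda=\ln\frac K{K-1}$. Its power series in $1/K$ gives $(K-1)\Lambda\le1-\frac1{2K}$. For $T>0$, define
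$$y_e(T)=\begin{cases}\dfrac{x_e(v_e-T)^+}{(K-1)T}&\text{if }v_e\le KT,\\[2mm] \dfrac{x_ev_e}{KT}&\text{if }v_e>KT.\end{cases}$$
This function is continuous and nonincreasing. It vanishes for large $T$ and tends to infinity as $T\to0$.

*Blocks.* Let $T_1$ be the largest $T$ for which some nonempty set $S$ has $\sum_{e\in S}y_e(T)\ge\Lambda r(S)$. Let $E_1$ be a maximal such set; it is a flat. Contract $E_1$ and repeat. This produces blocks $E_j$ and minors $M_j=(M/E_{<j})|E_j$ of rank $r_j$. By maximality, $T_1>T_2>\cdots$.

For $e\in E_j$, write $T_e=T_j$ and $y_e=y_e(T_j)$. By continuity, $y/\Lambda$ restricted to $E_j$ lies in the base polytope of $M_j$. A union of independent sets of the $M_j$ is independent in $M$, so $y\in\Lambda\mathcal P(M)$. In particular, $y_e\le1$.

Let $H=\{e:v_e>KT_e\}$. On $H$ we have $x_e\le y_e$, which proves the first claim.

*The prophet.* Put $\Theta=\sum_jT_jr_j$. Since $x\in\mathcal P(M)$ and the $T_j$ decrease, $\sum_ex_eT_e\le\Theta$. For $e\notin H$, we have $x_ev_e\le x_eT_e+(K-1)T_ey_e$. For $e\in H$, we have $x_ev_e=(K-1)T_ey_e+x_ev_e/K$. Summing gives
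$$L\le\big(1+(K-1)\Lambda\big)\Theta+\frac{L_H}K\le\Big(2-\frac1{2K}\Big)\Theta+\frac{L_H}K.$$
It remains to earn $\Theta$.

*The policy.* Every active $e$ with $v_e\ge T_e$ is a *candidate*. An inactive $e\in H$ becomes a candidate by an independent coin, chosen so that its total probability of being a candidate is $y_e$. Select candidates greedily in each $M_j$. An inactive candidate only reserves its place.

Fix a block and write $T=T_j$. A candidate has conditional mean value $\min(v_e,KT)\in[T,KT]$. For the analysis, replace its value by an independent lottery on $\{T,KT\}$ with that mean. The selection ignores these lotteries, so the expected reward is unchanged.

Let $U_0$ and $U_1$ be the sets of candidates that draw $T$ and $KT$, respectively. Then $\Pr[e\in U_1]=y_e$. The policy selects a basis of $U_0\cup U_1$ in $M_j$. With ranks taken in $M_j$, it therefore earns at least
$$T\,r(U_0)+KT\,r(U_1\mid U_0).$$
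Given $U_0$, the other elements lie in $U_1$ independently, each with probability at least $y_e$. Apply (F2) with $g=r(\cdot\mid U_0)$, with $\eta=\Lambda$, and with $B$ a random basis of $M_j$. This gives $\mathbb E[r(U_1\mid U_0)\mid U_0]\ge(r_j-r(U_0))/K$. So the block earns at least $Tr_j$. ∎

**Lemma 14.** If $x|_H\in\frac1{K-1}\mathcal P(M)$, then some policy earns at least $0.71\,L_H+0.475\,(L-L_H)$.

*Proof.* Let $p=2/K\le\frac1{20}$. For $e\in H$, let $y_e=x_e(1-p)/p$. Then $y\in\frac12\mathcal P(M)$.

*A target distribution on $H$.* Add parallel copies of the elements of one basis, and call them dummies. Let $R$ contain all dummies, and each $e\in H$ independently with probability $y_e$. Let $B$ be the greedy basis of $R$ under the values $v_e$, with dummies last. Retain each element of $B$ independently with probability $p$. The retained set has law
$$\nu(S)=p^{|S|}(1-p)^{r(M)-|S|}\Pr[S\subseteq B].$$
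Let $Z$ be its intersection with $H$. By (F2) with $\eta=\frac12$,
$$\mathbb E\,v(Z)\ge p\cdot\tfrac34\sum_{e\in H}y_ev_e\ge0.71\,L_H.$$

*Generating $Z$ online.* Deleting $e$ from $R$ removes no other element from $B$. So for $e\in H\setminus S$, we have $\Pr[S+e\subseteq B]\le y_e\Pr[S\subseteq B]$, and hence $\nu(S+e)\le x_e\,\nu(S)$.

By averaging, the conditional probability $\pi$ that $e\in Z$, given the membership of the earlier elements of $H$, is at most $x_e$. When $e$ arrives and is active, put it in $Z$ with probability $\pi/x_e$. This generates $Z$ with the required law.

*Combining with the other elements.* Use (F1) on the elements outside $H$. This produces an independent set $Q$ of the matroid with $\mathbb E\,v(Q)\ge\frac12(L-L_H)$. The random sets $Q$ and $Z$ are independent.

Accept all elements of $Q\cup Z$. Whenever a circuit forms, cancel its lightest element from $Q$. With $Q^z=\{e\in Q:v_e>z\}$, the total cancelled value is
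$$\int_0^\infty\big(|Q^z|-r(Q^z\mid Z)\big)\,dz.$$

Fix $Q^z$ and $B$. By the augmentation axiom, $Q^z$ stays independent after adding all elements of $B\cap H$ outside some set $B_0$ with $|B_0|\le|Q^z|$. Hence the integrand is at most $|Z\cap B_0|$, whose mean is at most $p\,|Q^z|$.

So the expected cancelled value is at most $p\,\mathbb E\,v(Q)$. The net reward is at least
$$\mathbb E\,v(Z)+\big(1-(1+f)p\big)\,\mathbb E\,v(Q),$$
and $(1+f)p=\frac1{20}$. ∎

*Proof of Theorem 12.* Take $H$ from Lemma 13. If $L_H\le L/8$, that lemma gives at least
$$\frac L2\cdot\frac{1-1/(8K)}{1-1/(4K)}\ge\Big(\frac12+\frac1{16K}\Big)L.$$
Otherwise Lemma 14 gives at least $0.504\,L$, which is larger. ∎

Main Result III follows from Theorems 11 and 12, Proposition 9, and the bound $\alpha(f)\le\frac{1+f}{1+2f}$ of [ENNV24]. That bound is also Lemma 7 for the chain $(c,1)$.

## 5 Conclusion

One index, computed from the law of the maximum, gives the optimal one-unit guarantee for every admissible fee. The same index handles any number of units, and its orbits give the exact ratio for affine fees. For general matroids, cancellations help by the same order as for one unit at both ends of the range of $f$.

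**Future research:** The main open question is whether $\alpha_{\rm mat}(f)=\alpha(f)$. Our bounds leave a substantial gap for moderate $f$, and we did not optimize the constant $640$. It would also be interesting to find the optimal ratio for each fixed $m\ge2$, and to treat convex fees, for which the index need not be monotone.

## References

- [ABH+26] H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla. As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869.
- [AK09] B. V. Ashwinkumar, R. Kleinberg. Randomized online algorithms for the buyback problem. WINE 2009.
- [ANN26] M. R. Aminian, R. Niazadeh, P. Nuti. Stationary online contention resolution schemes. arXiv:2603.21532.
- [BHK09] M. Babaioff, J. Hartline, R. Kleinberg. Selling ad campaigns: online algorithms with cancellations. EC 2009.
- [CCPV07] G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a submodular set function subject to a matroid constraint. IPCO 2007.
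- [CFJ+26] J. Correa, M. Fichtl, R. Jlibene, R. Laraki, V. Livanos, K. Schewior, V. Verdugo. Threshold dynamics and correlated prophet inequalities. arXiv:2607.09887.
- [CFMP09] F. Constantin, J. Feldman, S. Muthukrishnan, M. Pál. An online mechanism for ad slot reservations with cancellations. SODA 2009.
- [DKP23] S. Dughmi, Y. H. Kalayci, N. Patel. On sparsification of stochastic packing problems. ICALP 2023.
- [ENNV24] F. Ekbatani, R. Niazadeh, P. Nuti, J. Vondrák. Prophet inequalities with cancellation costs. arXiv:2404.00527; preliminary version in STOC 2024.
- [Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. Proc. Cambridge Philos. Soc., 1960.
- [HK81] T. P. Hill, R. P. Kertz. Additive comparisons of stop rule and supremum expectations of uniformly bounded independent random variables. Proc. AMS, 1981.
- [KP26] S. Kalantarzadeh, K. Pashkovich. Simple and almost non-adaptive 1/2-approximation for matroid prophet inequalities. arXiv:2607.20269.
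- [KS78] U. Krengel, L. Sucheston. On semiamarts, amarts, and processes with finite value. Probability on Banach Spaces, 1978.
- [KW12] R. Kleinberg, S. M. Weinberg. Matroid prophet inequalities. STOC 2012.
- [KWW16] R. Kleinberg, B. Waggoner, E. G. Weyl. Descending price optimally coordinates search. EC 2016.
- [LS18] E. Lee, S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018.
- [MNV26] C. MacRury, P. Nuti, J. Vondrák. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939.
- [SC84] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. Ann. Probab., 1984.
- [Wei79] M. L. Weitzman. Optimal search for the best alternative. Econometrica, 1979.
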